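\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\M}{\mathbb M}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\numberwithin{equation}{section}

\title{An intertwining operator for the\\ twisting representation of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C'$ be a twist of a curve $C$ of genus at least $2$ over a number field. Fit\'e and Lario embedded the Tate module of $C'$ in the tensor product of that of $C$ with an Artin representation, and derived an identity between local factors for genus $2$ curves with automorphism group $D_8$ or $D_{12}$. We obtain both theorems from one explicit operator, multiplication by $\sum\gamma\otimes\gamma^{-1}$, where $\gamma$ runs over $\Aut(C)$. The proof uses neither Faltings' theorems nor character theory. It also removes the hypotheses on the twist, and leaves exactly one exceptional parameter in each of the two families.
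\end{abstract}

\section{Introduction}

Let $k$ be a number field and $\ell$ a prime. For a smooth projective curve $C/k$, write $V_\ell(C)$ for the rational $\ell$-adic Tate module of its Jacobian $J(C)$, a representation of $G_k=\Gal(\Qbar/k)$. Twisting an elliptic curve by a quadratic character tensors its Tate module with that character. Fit\'e and Lario \cite{FL13} found a substitute for this rule in higher genus, and made it explicit for two families of genus $2$ curves. Our purpose is to give a short proof of these two results, Theorems 1.1 and 1.2 of their article.

We use the following notation. The curve $C$ has genus $g\geq2$, and a \emph{twist} is a curve $C'/k$ together with a $\Qbar$-isomorphism $\phi\colon C'\to C$. The group $G_k$ acts on the finite group $H=\Aut(C)$ of $\Qbar$-automorphisms and on the set $\Isom(C',C)=H\phi$. The kernels of these two actions cut out finite Galois extensions $K\subseteq L$ of $k$. Put
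$$
A=\End^0_K(J(C))=\Q\otimes\End_K(J(C)).
$$
Maps of curves act on Jacobians by push-forward. Since $g\geq 2$, this identifies $H$ with a subgroup of $A^\times$. Tensor products are taken over $\Q$, and representations of $\Gal(K/k)$ or $\Gal(L/k)$ are also regarded as representations of $G_k$.

\subsection{Tate modules of twists}

Following \cite{FL13}, set $G_C=H\rtimes\Gal(K/k)$ and $\xi_\sigma=\phi\,({}^\sigma\phi)^{-1}\in H$, and define
\begin{align*}
\theta_C&\colon G_C\to\Aut_\Q(A), & \theta_C(\alpha,\sigma)(x)&=\alpha\,{}^\sigma x,\\
\lambda_\phi&\colon\Gal(L/k)\to G_C, & \lambda_\phi(\sigma)&=(\xi_\sigma,\sigma|_K).
\end{align*}
The map $\theta_C$ is the \emph{twisting representation} of $C$. We abbreviate $\theta_C\circ\lambda_\phi$ to $\theta_\phi$. Section~\ref{sec:operator} contains the proof of the first theorem.

\begin{teo}\label{thm:inclusion}
The map $\theta_C$ is a faithful representation. For every twist $\phi\colon C'\to C$, the map $\lambda_\phi$ is an injective homomorphism, and there is a split injection of $\Q_\ell[G_k]$-modules
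$$
V_\ell(C')\hookrightarrow(\theta_C\circ\lambda_\phi)\otimes V_\ell(C).
$$
\end{teo}

In \cite{FL13} the injection is obtained for twists with $\End^0_L(J(C))=A$, as a consequence of \cite[Theorem 3.1]{Fit13}. That result concerns arbitrary geometrically isogenous abelian varieties, and its proof uses Faltings' semisimplicity and isogeny theorems. We instead write the injection down, using the element
\begin{equation}\label{eq:t}
t=\sum_{\gamma\in H}\gamma\otimes\gamma^{-1}\in A\otimes A.
\end{equation}
This element is classical. Up to a scalar, it is the image of the separability idempotent of $\Q[H]$, which encodes Maschke's averaging argument. When $A$ is a matrix algebra spanned by $H$, it is a multiple of the Goldman element, whose property of exchanging tensor factors is well known \cite[\S3.A]{KMRT98}. Our observation is that $t$ carries the cocycle $\xi$ from one factor of $A\otimes V_\ell(C)$ to the other.

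\subsection{Applications}

A genus $2$ curve over $\Q$ whose automorphism group is the dihedral group $D_8$ of order $8$ (resp.\ $D_{12}$ of order $12$) is $\Qbar$-isomorphic to
\begin{equation}\label{eq:normal}
y^2=x^5+x^3+ux\qquad(\text{resp. } y^2=x^6+x^3+u)
\end{equation}
for a unique rational number $u\neq0,\frac14,\frac9{100}$ (resp.\ $u\neq0,\frac14,-\frac1{50}$), called its absolute invariant \cite[Propositions 2.1 and 2.2]{CQ07}. For each $u$, Fit\'e and Lario work with a model $C_u/\Q$, recalled in Section~\ref{sec:models}, for which
\begin{equation}\label{eq:K}
K=\Q(\sqrt u,\sqrt2)\qquad(\text{resp. } K=\Q(\sqrt u,\sqrt3)).
\end{equation}

\begin{teo}\label{thm:factors}
Let $C/\Q$ be a genus $2$ curve with $\Aut(C)\simeq D_8$ (resp.\ $D_{12}$) and absolute invariant $u\neq-81/700$ (resp.\ $u\neq-4/11$). Suppose that \eqref{eq:K} holds, as it does for $C=C_u$. Let $\phi\colon C'\to C$ be any twist, let $p$ be a prime unramified in $L$, and let $f$ be its residue degree in $K$. Then
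$$
L_p(C/\Q,\theta_C\circ\lambda_\phi,T)=
\begin{cases}
L_p(C'/\Q,T)^4&\text{if $f=1$,}\\
L_p(C'/\Q,T)^2\,L_p(C'/\Q,-T)^2&\text{if $f=2$.}
\end{cases}
$$
\end{teo}

The left-hand side is the Rankin--Selberg polynomial, defined in Section~\ref{sec:matrix}. The statement in \cite{FL13} assumes in addition that $V_\ell(C')$ is a simple $\Q_\ell[G_K]$-module, and excludes longer lists of values of $u$, which contain the two above. These two values are true exceptions (Remark~\ref{rem:sharp}).

The original proof identifies $\theta_C$ in the character tables of six groups, compares it with an induced representation, and uses simplicity to turn an inclusion into an isomorphism. The closest later work we know of decomposes Tate modules as tensor products. This is done in \cite{FS14} for squares of CM elliptic curves, and in \cite{FG22} for geometrically isotypic abelian varieties, using Faltings' theorems and Tate's theorem that $H^2(G_k,\Qbar^\times)=0$. We need no such decomposition. In Section~\ref{sec:matrix} we note that $t$ is invertible when $A$ is a matrix algebra spanned by $H$, and in Section~\ref{sec:genus2} we check this condition for the curves of Theorem~\ref{thm:factors}.

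\section{The intertwining operator}\label{sec:operator}

We first dispose of the formal assertions of Theorem~\ref{thm:inclusion}, by the same direct check as in \cite[\S2]{FL13}.

\begin{lema}\label{lem:formal}
The maps $\theta_C$ and $\lambda_\phi$ are injective homomorphisms.
\end{lema}

\begin{proof}
They are homomorphisms because $\alpha\,{}^\sigma(\beta\,{}^\tau x)=(\alpha\,{}^\sigma\beta)\,{}^{\sigma\tau}x$ and $\xi_{\sigma\tau}=\xi_\sigma\,{}^\sigma\xi_\tau$. If $\theta_C(\alpha,\sigma)$ is the identity, evaluation at $1$ gives $\alpha=1$. Then $\sigma$ fixes $H$ pointwise, so it is trivial on $K$. If $\lambda_\phi(\sigma)=1$, then $\sigma$ fixes $\phi$ and every element of $H$, hence every element of $H\phi$, so it is trivial on $L$.
\end{proof}

Let $\varepsilon$ be the representation $\varepsilon(\sigma)(x)={}^\sigma x$ of $\Gal(K/k)$ on $A$. It is faithful, being a restriction of $\theta_C$. Put $V=V_\ell(C)$. We use $\phi$ to identify $V_\ell(C')$ with the space $V$, on which $\sigma\in G_k$ now acts by
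$$
v\longmapsto\phi\,{}^\sigma(\phi^{-1}v)=\xi_\sigma\,{}^\sigma v.
$$
The algebra $B=A\otimes A$ acts on $A\otimes V$ by $(a\otimes b)(x\otimes v)=ax\otimes bv$. For the natural diagonal Galois actions, ${}^\sigma(cm)={}^\sigma c\,{}^\sigma m$ whenever $c\in B$ and $m\in A\otimes V$. The two modules to be compared both have $A\otimes V$ as their underlying space:
\begin{align*}
\text{on }\theta_\phi\otimes V_\ell(C),&\quad\sigma\text{ acts by }\ m\mapsto(\xi_\sigma\otimes1)\,{}^\sigma m;\\
\text{on }\varepsilon\otimes V_\ell(C'),&\quad\sigma\text{ acts by }\ m\mapsto(1\otimes\xi_\sigma)\,{}^\sigma m.
\end{align*}

\begin{prop}\label{prop:intertwine}
The element $t$ of \eqref{eq:t} satisfies
\begin{equation}\label{eq:swap}
(\alpha\otimes\beta)\,t=t\,(\beta\otimes\alpha)\qquad\text{for all }\alpha,\beta\in H,
\end{equation}
and multiplication by $t$ is a homomorphism of $\Q_\ell[G_k]$-modules
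\begin{equation}\label{eq:map}
\varepsilon\otimes V_\ell(C')\longrightarrow\theta_\phi\otimes V_\ell(C).
\end{equation}
\end{prop}

\begin{proof}
The substitution $\gamma=\alpha^{-1}\delta\beta$ gives
$$
\sum_{\gamma\in H}\alpha\gamma\otimes\beta\gamma^{-1}=\sum_{\delta\in H}\delta\beta\otimes\delta^{-1}\alpha,
$$
which is \eqref{eq:swap}. Each $\sigma\in G_k$ permutes the terms of $t$, so ${}^\sigma t=t$. Therefore
\[
(\xi_\sigma\otimes1)\,{}^\sigma(tm)=(\xi_\sigma\otimes1)\,t\,{}^\sigma m=t\,(1\otimes\xi_\sigma)\,{}^\sigma m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
Consider the maps
$$
V_\ell(C')\xrightarrow{\,v\mapsto1\otimes v\,}\varepsilon\otimes V_\ell(C')
\xrightarrow{\ t\ }\theta_\phi\otimes V_\ell(C)
\xrightarrow{\,x\otimes v\mapsto xv\,}V_\ell(C').
$$
The first is $G_k$-equivariant because ${}^\sigma1=1$, the second by Proposition~\ref{prop:intertwine}, and the third because $(\xi_\sigma\,{}^\sigma x)\,{}^\sigma v=\xi_\sigma\,{}^\sigma(xv)$. Their composite sends $v$ to $\sum_\gamma\gamma\gamma^{-1}v=|H|\,v$. Hence $v\mapsto t(1\otimes v)$ is a split injection.
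\end{proof}

\section{The matrix algebra case}\label{sec:matrix}

\begin{prop}\label{prop:iso}
Suppose that $A\simeq\M_n(\Q)$ and that $H$ spans $A$ over $\Q$. Then \eqref{eq:map} is an isomorphism for every twist of $C$.
\end{prop}

\begin{proof}
The elements $\alpha\otimes\beta$ with $\alpha,\beta\in H$ span $B$, so \eqref{eq:swap} shows that $Bt=tB$. This is therefore a two-sided ideal of the simple algebra $B\simeq\M_{n^2}(\Q)$. It is nonzero, since the linear map $a\otimes b\mapsto ab$ sends $t$ to $|H|$. Thus $Bt=tB=B$, and $t$ is invertible.
\end{proof}

Let $\p$ be a prime of $k$, with inertia group $I_\p$, and choose $\ell$ prime to $\p$. As in \cite{Fit13}, the local factor of $C$ is
$$
L_\p(C/k,T)=\det\bigl(1-\Frob_\p T\mid V_\ell(C)^{I_\p}\bigr).
$$
Let $\varrho$ be a rational Artin representation unramified at $\p$. The Rankin--Selberg polynomial $L_\p(C/k,\varrho,T)$ is the product of the $L_\p(C/k,\eta T)$, as $\eta$ runs over the eigenvalues of $\varrho(\Frob_\p)$ with multiplicity. Since $I_\p$ acts trivially on $\varrho$, we have
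\begin{equation}\label{eq:RS}
L_\p(C/k,\varrho,T)=\det\bigl(1-\Frob_\p T\mid(\varrho\otimes V_\ell(C))^{I_\p}\bigr),
\end{equation}
whether or not $C$ has good reduction at $\p$.

\begin{coro}\label{cor:factors}
Suppose that $A\simeq\M_2(\Q)$ and that $H$ is non-abelian. Let $\phi\colon C'\to C$ be a twist and $\p$ a prime of $k$ unramified in $L$, with residue degree $f$ in $K/k$. Then, for some primitive $f$-th root of unity $\zeta$,
$$
L_\p(C/k,\theta_\phi,T)=L_\p(C'/k,T)^2\,L_\p(C'/k,\zeta T)\,L_\p(C'/k,\zeta^{-1}T).
$$
\end{coro}

\begin{proof}
The span of $H$ is non-commutative, and it is semisimple because it is a quotient of $\Q[H]$. So it has dimension at least $4$, and equals $A$. By Proposition~\ref{prop:iso} and \eqref{eq:RS},
$$
L_\p(C/k,\theta_\phi,T)=L_\p(C'/k,\varepsilon,T).
$$
Now $\varepsilon(\Frob_\p)$ is an algebra automorphism of $\M_2(\Q)$, hence is conjugation by some $b\in\GL_2(\Q)$. Its eigenvalues are thus $1,1,\zeta,\zeta^{-1}$, where $\zeta$ is the ratio of the eigenvalues of $b$. As $\varepsilon$ is faithful, $\varepsilon(\Frob_\p)$ has order $f$. In particular it is diagonalizable, and so $\zeta$ has order $f$.
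\end{proof}

\section{The dihedral genus $2$ case}\label{sec:genus2}

From now on $k=\Q$, the curve $C$ has genus $2$, and $H\simeq D_8$ (resp.\ $D_{12}$). All that remains to be proved is that $A\simeq\M_2(\Q)$ under the hypotheses of Theorem~\ref{thm:factors}. We first recall the models $C_u$, which matter only through \eqref{eq:K}.

\subsection{The curves $C_u$}\label{sec:models}

These models and their automorphisms come from the classification of Cardona and Quer \cite[Propositions 3.3, 3.5, 4.4 and 4.9]{CQ07}, as specialized in \cite[\S4]{FL13}. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ stands for the map
$$
(X,Y)\longmapsto\left(\frac{aX+b}{cX+d},\ \frac{(ad-bc)\,Y}{(cX+d)^3}\right),
$$
whose field of definition is generated by $a,b,c,d$. For $D_8$, the curve $C_u$ and generators of $H$ are
\begin{gather*}
Y^2=X^6-8X^5+\frac3uX^4+\frac3{u^2}X^2+\frac8{u^2}X+\frac1{u^3},\\
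\frac1{\sqrt2}\begin{pmatrix}1&1/\sqrt u\\ \sqrt u&-1\end{pmatrix},\qquad
\begin{pmatrix}0&-1/\sqrt u\\ \sqrt u&0\end{pmatrix}.
\end{gather*}
For $D_{12}$ they are\footnote{The sextic displayed in the arXiv version of \cite{FL13} is obtained from this one by replacing $u$ with $27u$ and dividing by $27$. We treat this as a misprint, since the absolute invariant and the generators stated there belong to the equation given here. Theorem~\ref{thm:factors} also covers the curve as displayed there, with its absolute invariant $27u$ in place of $u$.}
\begin{gather*}
Y^2=27uX^6-108u^2X^5+9u^2X^4+40u^3X^3+u^3X^2-\frac{4u^4}3X+\frac{u^4}{27},\\
\begin{pmatrix}0&\sqrt u/3\\3/\sqrt u&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&-\sqrt u/\sqrt3\\3\sqrt3/\sqrt u&1\end{pmatrix}.
\end{gather*}
In both cases the entries generate the field \eqref{eq:K}.

\subsection{The endomorphism algebra}

The first paragraph of the next proof is the standard splitting argument (compare \cite[Lemma 4.1]{FL13}). The rest takes the place of the tables of CM parameters used in \cite{FL13}.

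\begin{lema}\label{lem:end}
Under the hypotheses of Theorem~\ref{thm:factors}, one has $A\simeq\M_2(\Q)$.
\end{lema}

\begin{proof}
A non-central involution $\alpha\in H$ gives an idempotent $(1+\alpha)/2\neq0,1$ of $A$. Hence $J(C)$ is $K$-isogenous to a product $E\times E'$ of elliptic curves over $K$. These are $K$-isogenous, for otherwise $A$ would be a product of two fields and could not contain $H$. So $A\simeq\M_2(F)$, where $F=\End_K^0(E)$ is $\Q$ or an imaginary quadratic field.

If $u>0$, then $K$ is real by \eqref{eq:K}. The action on the tangent space of $E$ embeds $F$ in $K$, so $F=\Q$.

Let $u<0$. Choose $r$ with $r^4=u$ (resp.\ $r^6=u$) and put $s=r^2$ (resp.\ $s=r^3$), so that $s^2=u$. The functions $z=x+r^2/x$ and $w=y(x+r)/x^2$ map the curve \eqref{eq:normal} onto the genus $1$ curve
$$
w^2=(z+2r)(z^2-2r^2+1)\qquad\bigl(\text{resp. } w^2=(z+2r)(z^3-3r^2z+1)\bigr),
$$
which is therefore $\Qbar$-isogenous to $E$. The usual formulas for a cubic and a quartic give its $j$-invariant, found earlier by Cardona (see \cite[Remark 4.1]{FL13}). For $D_8$ it is
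$$
j=\frac{2^6(3-10s)^3}{(1-2s)(1+2s)^2}
=2^6\,\frac{27+1440u+2000u^2-4(81+700u)\,s}{(1-4u)^2},
$$
and for $D_{12}$ it is
$$
j=\frac{-2^83^3s(2+5s)^3}{(1+2s)(1-2s)^3}
=-2^83^3\,\frac{92u+965u^2+500u^3+2(4+11u)(1+50u)\,s}{(1-4u)^3}.
$$
The coefficient of $s$ is nonzero, because $u\neq-81/700$ (resp.\ $u\neq-4/11,-1/50$). Thus $\Q(j)=\Q(\sqrt u)$ has no real embedding. But the $j$-invariant of an elliptic curve with complex multiplication by an order $\mathcal O$ is conjugate over $\Q$ to $j(\mathbb C/\mathcal O)$ \cite[\S13]{Cox89}, which is real since $\overline{\mathcal O}=\mathcal O$. So $E$ has no complex multiplication, and again $F=\Q$.
\end{proof}

\subsection{Local factors of the twists}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
By Lemma~\ref{lem:end}, Corollary~\ref{cor:factors} applies. By \eqref{eq:K}, either $f=1$ and $\zeta=1$, or $f=2$ and $\zeta=-1$. These are the two cases of the theorem.
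\end{proof}

\begin{rem}\label{rem:sharp}
For $u=-81/700$ (resp.\ $u=-4/11$), the formulas above give $j=-3375$ (resp.\ $j=-32768$). Then $E$ has complex multiplication by $\Q(\sqrt{-7})$ (resp.\ $\Q(\sqrt{-11})$). This field is $\Q(\sqrt u)$, which lies in $K$, so $\dim A=8$. At a prime of good reduction, the two sides of the identity in Theorem~\ref{thm:factors} then have degrees $32$ and $16$. Hence neither value of $u$ can be allowed.
\end{rem}

\end{document}
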